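\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the minimax rate for locally private classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berrett and Butucea determined the minimax rate of the excess risk for binary classification from $\alpha$-locally differentially private data, under H\"older, margin and strong density conditions. We give a short and self-contained proof of their theorem. The upper bound is attained by a majority vote to which each individual contributes one private bit. The lower bound holds for all sequentially interactive mechanisms, and its information-theoretic part consists of one application of the Cauchy--Schwarz inequality per individual.
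\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 62G08; secondary 62H30.\\
\emph{Keywords:} classification, local differential privacy, minimax rates, randomised response.

\section{Introduction}

In binary classification one observes independent copies $(X_1,Y_1),\ldots,(X_n,Y_n)$ of a pair $(X,Y)$ in $\mathbb{R}^d\times\{0,1\}$ and seeks a rule that guesses the label of a new feature vector; a standard reference is \cite{DGL}. Audibert and Tsybakov \cite{AT} showed that, for a regression function of smoothness $\beta$, a margin exponent $\gamma$ and a suitably regular design, the best possible excess risk is of order $n^{-\beta(1+\gamma)/(2\beta+d)}$.

When the observations are sensitive, their owners may be willing to release only randomised messages $Z_1,\ldots,Z_n$, with values in some measurable space $(\mathcal{Z},\mathcal{B})$. In the local model of differential privacy \cite{DMNS,DJW} the messages are produced in turn, individual $i$ drawing $Z_i$ from a Markov kernel $Q_i(\cdot\,|\,(X_i,Y_i),Z_1,\ldots,Z_{i-1})$. The mechanism $Q=(Q_1,\ldots,Q_n)$ is \emph{$\alpha$-locally differentially private}, written $Q\in\mathcal{Q}_\alpha$, if
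\begin{equation}\label{Eq:LDP}
Q_i(A\,|\,u,z_1,\ldots,z_{i-1})\le e^{\alpha}\,Q_i(A\,|\,u',z_1,\ldots,z_{i-1})
\end{equation}
for all $i$, all $A\in\mathcal{B}$, all data points $u,u'$ and all $z_1,\ldots,z_{i-1}$. It is \emph{non-interactive} if the kernels ignore the earlier messages.

Berrett and Butucea \cite{BB} found that this constraint slows the rate to $(n\alpha^2)^{-\beta(1+\gamma)/(2\beta+2d)}$. For the upper bound they split the sample, add Laplace noise to arrays of indicators, derive a tail bound from the moment generating function of the noise, and sum over dyadic level sets of the regression function. For the lower bound they apply Pinsker's inequality and the private Assouad theorem of Duchi, Jordan and Wainwright \cite{DJW} to the family of smooth bumps from \cite{AT}. The Laplace mechanism was later used to obtain strong consistency \cite{BGW}, to incorporate public data \cite{MY}, to relax the density assumption \cite{CGTW} and to treat features in metric spaces \cite{GKW}. Auddy, Cai and Chakraborty \cite{ACC} perturb a kernel statistic by a Gaussian process, and find the rates under distributed approximate privacy up to logarithmic factors.

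In this note we reprove the main theorem of \cite{BB}, using nothing from the literature but the usual formula \eqref{Eq:Excess} for the excess risk. Each individual draws a random $\pm1$ function and reports, with noise, whether it fits their own data point. Privacy is then immediate, the classifier is a majority of $n$ independent signs, and a single integral takes care of the margin condition. For the lower bound we prove the required testing inequality directly, and apply it to distributions that are piecewise constant on a product set, whose regularity can be checked in one dimension. The separate universal consistency theorem of \cite{BB} is not revisited.

Our contribution is the simplification, and the ingredients have well-known sources. The mechanism combines randomised response \cite{Warner}, the random signs used for private histograms in \cite{BS,BNST}, and the randomly shifted grids of Rahimi and Recht \cite{RR}. Related hashing schemes appear in private settings in \cite{FKM,Wagner}, and our vote has the same form of expectation as the kernel statistic of \cite{ACC}. The lower bound follows Assouad's method \cite{Assouad} and, as in \cite{AT,BB}, uses a support with gaps. The one-step estimate \eqref{Eq:Step} also underlies the contraction bounds of \cite{DJW}. The induction that follows it merges the composition and probability preservation properties of the R\'enyi divergence of order two \cite[Propositions~1 and~10]{Mironov}. Formula \eqref{Eq:Eta} is McShane's extension \cite{McShane}.

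\section{Main results}

Let $P$ be the law of $(X,Y)$, and suppose that $X$ has a density $f$ on $[0,1]^d$. Write $\eta(x):=\Prob(Y=1\,|\,X=x)$ and $D(x):=|\eta(x)-1/2|$, and let $C^{\mathrm B}:=\ind_{\{\eta\ge1/2\}}$ be the Bayes classifier. A classifier $C_n:[0,1]^d\to\{0,1\}$ built from $Z_1,\ldots,Z_n$ has excess risk
\begin{equation}\label{Eq:Excess}
\mathcal{E}_P(C_n):=\Prob\{C_n(X)\ne Y\}-\Prob\{C^{\mathrm B}(X)\ne Y\}
=2\int D(x)\,\Prob\{C_n(x)\ne C^{\mathrm B}(x)\}\,f(x)\,dx;
\end{equation}
see \cite[Theorem~2.2]{DGL}. Throughout, $\alpha\in(0,1]$, $\lambda$ is Lebesgue measure, $B_x(r)$ is the closed Euclidean ball of radius $r$ about $x$, and $V_d:=\lambda\{B_0(1)\}$.

We begin with the mechanism. Fix a bandwidth $h>0$. Take $U$ uniform on $[0,1]^d$ and independent fair signs $(\epsilon_j)_{j\in\mathbb{Z}^d}$, and define the random function
\[
\xi(x):=\epsilon_{\lfloor U+x/(2h)\rfloor},
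\]
the integer part being taken coordinatewise. In words, $\xi$ puts a random sign on each cell of a randomly shifted grid of mesh $2h$. Its covariance is the probability that two points share a cell:
\begin{equation}\label{Eq:Kernel}
K(x,x'):=\E\{\xi(x)\xi(x')\}=\prod_{l=1}^d\Bigl(1-\frac{|x_l-x_l'|}{2h}\Bigr)_+.
\end{equation}
Individual $i$ draws an independent copy $\xi_i$ of $\xi$, then a sign $\zeta_i\in\{-1,+1\}$ with
\begin{equation}\label{Eq:Bit}
\E(\zeta_i\,|\,X_i,Y_i,\xi_i)=\frac{\alpha}{3}\,(2Y_i-1)\,\xi_i(X_i),
\end{equation}
and releases $Z_i:=(\xi_i,\zeta_i)$.

\begin{thm}\label{Thm:Private}
This non-interactive mechanism belongs to $\mathcal{Q}_\alpha$.
\end{thm}

A point $x$ is classified by the majority vote
\begin{equation}\label{Eq:Vote}
C_n(x):=\ind\Bigl\{\sum_{i=1}^n\zeta_i\,\xi_i(x)\ge0\Bigr\}.
\end{equation}

The classes of distributions are those of \cite{BB}. Let $\theta=(\beta,\gamma,C_0,L,c_0,r_0,\mu)$, where $\beta\in(0,1]$, $\gamma\ge0$ and the other entries are positive. The class $\mathcal{P}(\theta)$ consists of all $P$ that satisfy the following three conditions.
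\begin{itemize}
\item \emph{Smoothness:} $|\eta(x)-\eta(x')|\le L\|x-x'\|^\beta$ for all $x,x'\in[0,1]^d$.
\item \emph{Margin:} $\Prob\{0<D(X)\le t\}\le C_0t^\gamma$ for all $t>0$.
\item \emph{Strong density:} $f\ge\mu$ on $S:=\{f>0\}\subseteq[0,1]^d$, and $\lambda\{S\cap B_x(r)\}\ge c_0\lambda\{B_x(r)\}$ for all $x\in S$ and $r\in(0,r_0]$.
\end{itemize}
The minimax risk and the target rate are
\[
\mathcal{R}_{n,\alpha}(\theta):=\inf_{Q\in\mathcal{Q}_\alpha}\,\inf_{C_n}\,\sup_{P\in\mathcal{P}(\theta)}\mathcal{E}_P(C_n),
\qquad
\psi_{n,\alpha}:=\min\Bigl\{1,\,(n\alpha^2)^{-\frac{\beta(1+\gamma)}{2\beta+2d}}\Bigr\},
\]
where $C_n$ ranges over all classifiers based on $Z_1,\ldots,Z_n$.

\begin{thm}[Berrett and Butucea]\label{Thm:Main}
Suppose that $\beta\gamma\le d$. There are positive constants $c=c(d,\theta)$, $C=C(d,\theta)$ and $c_*=c_*(d,\gamma,C_0,L,r_0,\mu)$ such that, for all $n\in\mathbb{N}$ and $\alpha\in(0,1]$,
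\[
\mathcal{R}_{n,\alpha}(\theta)\le C\,\psi_{n,\alpha}
\qquad\text{and, if } c_0\le c_*,\qquad
\mathcal{R}_{n,\alpha}(\theta)\ge c\,\psi_{n,\alpha}.
\]
\end{thm}

As printed, \cite[Theorem~2.3]{BB} contains neither the minimum with $1$ nor a condition on $c_0$, but the lower bound is false without them. Indeed, the excess risk never exceeds $1$, and $\mathcal{P}(\theta)$ is empty when $c_0>1$; a less trivial obstruction is given at the end of this section. The result from which that lower bound is deduced, \cite[Theorem~2.5]{BB}, assumes that all three of $c_0,r_0,\mu$ lie below a constant depending on $(d,\beta,\gamma,C_0,L)$. Since $\mathcal{P}(\theta)$ grows as these parameters decrease, that whole range is already covered by the case $r_0=\mu=1$, $c_0=c_*$ of Theorem~\ref{Thm:Main}.

We prove the two bounds with explicit constants. The first does not need $\beta\gamma\le d$.

\begin{thm}\label{Thm:Upper}
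For every $\theta$ and every $h\in(0,r_0]$, the classifier \eqref{Eq:Vote} satisfies
\[
\sup_{P\in\mathcal{P}(\theta)}\mathcal{E}_P(C_n)\le 2e^2\,\Gamma(2+\gamma)\,C_0\,\tau^{1+\gamma},
\quad\text{where}\quad
\tau:=L(2\sqrt d\,h)^\beta+\frac{3\cdot2^{d-1}}{c_0\mu V_d\,\alpha\sqrt n\,h^d}.
\]
\end{thm}

If $n\alpha^2\ge1$, the choice $h=r_0(n\alpha^2)^{-1/(2\beta+2d)}$ makes $\tau$ a constant multiple of $(n\alpha^2)^{-\beta/(2\beta+2d)}$. If $n\alpha^2<1$, then $\mathcal{E}_P(C_n)\le1=\psi_{n,\alpha}$. Hence Theorems~\ref{Thm:Private} and~\ref{Thm:Upper} give the first half of Theorem~\ref{Thm:Main}. The second half is the next result.

\begin{thm}\label{Thm:Lower}
Put $a:=\min(L,1)/4$ and $R:=\sqrt d\,\max(1,r_0)$, and let $\rho$ be the largest number in $(0,1/2]$ with $\mu\rho^d\le\min(1,C_0a^\gamma)$. If $\beta\gamma\le d$ and $c_0\le c_*:=\{\rho/(4R)\}^d$, then for all $n\in\mathbb{N}$ and $\alpha\in(0,1]$,
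\[
\mathcal{R}_{n,\alpha}(\theta)\ge\frac{a\mu\rho^d}{8\cdot3^{\beta(1+\gamma)}}\,\psi_{n,\alpha}.
\]
\end{thm}

The dependence of $c_*$ on $C_0$, $L$ and $\mu$ cannot be removed. Suppose that $\beta\gamma=d$ and $c_0\mu V_d>C_0(3L)^\gamma$. If some $x\in S$ had $t:=D(x)\in(0,2Lr_0^\beta]$, then $0<D\le3t/2$ would hold within distance $(t/2L)^{1/\beta}$ of $x$. This region has probability at least $c_0\mu V_d(t/2L)^\gamma$, which contradicts the margin condition. So no such $x$ exists, the margin condition holds with every exponent, and Theorem~\ref{Thm:Upper} yields a rate faster than $\psi_{n,\alpha}$.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Private}]
Let $\Pi$ be the joint law of $\xi$ and an independent fair sign $\zeta$. Given $(X_i,Y_i)=(x,y)$, the message $Z_i$ has density $1+\frac{\alpha}{3}\zeta(2y-1)\xi(x)$ with respect to $\Pi$. The ratio of two such densities is at most $(3+\alpha)/(3-\alpha)\le1+\alpha\le e^\alpha$.
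\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}]
We claim that, for every $x\in S$,
\begin{equation}\label{Eq:Pointwise}
\Prob\{C_n(x)\ne C^{\mathrm B}(x)\}\le e^{2-D(x)/\tau}.
\end{equation}
This is trivial if $D(x)<\tau$, so assume that $D(x)\ge\tau$. Let $s$ be the sign of $\eta(x)-1/2$ and put $W_i:=s\,\zeta_i\,\xi_i(x)$. These are independent and identically distributed signs, and an error at $x$ requires $\sum_iW_i\le0$.

Where $K(X,x)>0$ we have $\|X-x\|\le2\sqrt d\,h$, so $s\{\eta(X)-1/2\}\ge D(x)-\tau\ge0$ by smoothness. Moreover $K(\cdot,x)\ge2^{-d}$ on $B_x(h)$, a ball of probability at least $c_0\mu V_dh^d$. By \eqref{Eq:Kernel} and \eqref{Eq:Bit}, therefore,
\[
\E W_1=\frac{2\alpha}{3}\,\E\bigl[s\{\eta(X)-1/2\}K(X,x)\bigr]
\ge\frac{\alpha c_0\mu V_dh^d}{3\cdot2^{d-1}}\,\{D(x)-\tau\}
\ge\frac{D(x)-\tau}{\tau\sqrt n}.
\]
Markov's inequality and the bound $e^y\le1+y+y^2$ for $|y|\le1$ now give
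\[
\Prob\Bigl(\sum_{i=1}^nW_i\le0\Bigr)\le\bigl(\E e^{-W_1/\sqrt n}\bigr)^n
\le\Bigl(1-\frac{\E W_1}{\sqrt n}+\frac1n\Bigr)^n\le e^{1-\sqrt n\,\E W_1}\le e^{2-D(x)/\tau},
\]
which proves \eqref{Eq:Pointwise}. Insert this in \eqref{Eq:Excess} and write $e^{-D/\tau}=\int_{D/\tau}^\infty e^{-y}\,dy$. By the margin condition,
\[
\mathcal{E}_P(C_n)\le2e^2\int_0^\infty e^{-y}\,\E\bigl[D(X)\ind_{\{0<D(X)\le\tau y\}}\bigr]\,dy
\le2e^2C_0\int_0^\infty e^{-y}(\tau y)^{1+\gamma}\,dy,
\]
and the right-hand side is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Fix $Q\in\mathcal{Q}_\alpha$ and a classifier $C_n$.

\medskip\noindent\emph{Two distributions.}
Let $P,P'$ be laws of $(X,Y)$ whose total variation distance $\Delta:=\sup_A|P(A)-P'(A)|$ satisfies $2\alpha\sqrt n\,\Delta\le1$, and let $\Prob,\Prob'$ be the resulting laws of $(Z_1,\ldots,Z_n)$. We show that every event $E$ satisfies
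\begin{equation}\label{Eq:Test}
\Prob(E)+\Prob'(E^c)\ge1/4.
\end{equation}
Fix $z=(z_1,\ldots,z_{i-1})$. Given these messages, $Z_i$ has law $\nu:=\int Q_i(\cdot\,|\,u,z)\,P(du)$ under $\Prob$, and the analogous law $\nu'$ under $\Prob'$. By \eqref{Eq:LDP}, the function $u\mapsto Q_i(A\,|\,u,z)$ takes values in $[p,e^\alpha p]$, where $p\le\nu(A)$ is its infimum. As $e^\alpha-1\le2\alpha$, it follows that
\begin{equation}\label{Eq:Step}
|\nu'(A)-\nu(A)|\le(e^\alpha-1)\,p\,\Delta\le n^{-1/2}\,\nu(A)\qquad\text{for all }A\in\mathcal{B}.
\end{equation}
Thus $d\nu'/d\nu=1+\ell$ with $|\ell|\le n^{-1/2}$ and $\int\ell\,d\nu=0$. By Cauchy--Schwarz, every bounded measurable $g$ satisfies
\begin{equation}\label{Eq:CS}
\Bigl(\int g\,d\nu'\Bigr)^2\le\Bigl(1+\frac1n\Bigr)\int g^2\,d\nu.
\end{equation}
Let $g_i$ and $g_i'$ be the conditional probabilities of $E$ given the first $i$ messages, so that $g_n=g_n'=\ind_E$, $g_{i-1}=\int g_i\,d\nu$ and $g_{i-1}'=\int g_i'\,d\nu'$. Downward induction with \eqref{Eq:CS} gives $(g_i')^2\le(1+1/n)^{n-i}g_i$. At $i=0$ we obtain $\Prob'(E)\le\sqrt{e\,\Prob(E)}\le\Prob(E)+e/4$, and \eqref{Eq:Test} follows because $e<3$.

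\medskip\noindent\emph{A family in $\mathcal{P}(\theta)$.}
Set
\[
q:=1+\bigl\lceil(n\alpha^2)^{1/(2\beta+2d)}\bigr\rceil,\qquad
m:=\bigl\lceil q^{d-\beta\gamma}/2\bigr\rceil,\qquad
\delta:=aq^{-\beta},\qquad
w:=\mu\rho^dq^{-d}.
\]
Since $q\ge2$ and $\beta\gamma\le d$, we have $m\le q^{d-\beta\gamma}$ and $m<q^d$. Define
\[
T:=\bigcup_{j=0}^{q-1}\Bigl[\frac jq,\frac{j+\rho}{q}\Bigr],\qquad S:=T^d.
\]
Then $S$ consists of cubes $S_1,\ldots,S_{q^d}$ of side $\rho/q$, any two of them at least $1/(2q)$ apart. Let the density $f$ equal $\mu$ on $S_1,\ldots,S_m$, which gives each of these cubes mass $w$, and spread the remaining mass uniformly over the other cubes. Since $\mu\lambda(S)=\mu\rho^d\le1$, we have $f\ge\mu$ on all of $S$.

For $y\in T$ and $r\in(0,1]$, the set $T\cap[y-r,y+r]$ has measure at least $\rho r/2$. Indeed, if $r\le1/q$, the component of $T$ containing $y$ contributes at least $\min(r,\rho/q)\ge\rho r$. If $r>1/q$, then $[y-r,y+r]\cap[0,1]$ contains $\lfloor rq\rfloor\ge rq/2$ non-overlapping intervals of length $1/q$, and by periodicity each meets $T$ in measure $\rho/q$. Now let $x\in S$ and $r\in(0,r_0]$. The ball $B_x(r)$ contains the cube with centre $x$ and half-side $r/R\le1$, so
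\[
\lambda\{S\cap B_x(r)\}\ge\Bigl(\frac{\rho r}{2R}\Bigr)^d=c_*(2r)^d\ge c_0\,\lambda\{B_x(r)\}.
\]
The strong density condition therefore holds.

For $\sigma\in\{-1,+1\}^m$, put $\sigma_k:=0$ when $k>m$, and let $P_\sigma$ have marginal density $f$ and regression function
\begin{equation}\label{Eq:Eta}
\eta_\sigma(x):=\min\Bigl[1,\ \min_{1\le k\le q^d}\bigl\{1/2+\delta\sigma_k+L\operatorname{dist}(x,S_k)^\beta\bigr\}\Bigr]\in[1/4,1].
\end{equation}
The smoothness condition holds because it is preserved by minima. Since $L(2q)^{-\beta}\ge2\delta$, we have $\eta_\sigma=1/2+\delta\sigma_k$ on $S_k$. Hence $D(X)$ takes only the values $0$ and $\delta$, the latter with probability $mw\le\mu\rho^dq^{-\beta\gamma}\le C_0\delta^\gamma$. This gives the margin condition, and so $P_\sigma\in\mathcal{P}(\theta)$.

\medskip\noindent\emph{Averaging.}
Fix $k\le m$ and $x\in S_k$, and pair each $\sigma$ with the vector obtained by reversing $\sigma_k$. The two distributions in a pair have opposite Bayes labels at $x$. Their total variation distance is $\Delta=2\delta w$, and
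\[
2\alpha\sqrt n\,\Delta=4a\,\mu\rho^d\,(n\alpha^2)^{1/2}q^{-\beta-d}\le1.
\]
By \eqref{Eq:Test}, their two probabilities of error at $x$ add up to at least $1/4$. The probability that $C_n(x)\ne C^{\mathrm B}(x)$, averaged over $\sigma$, is thus at least $1/8$, and \eqref{Eq:Excess} yields
\[
\sup_{P\in\mathcal{P}(\theta)}\mathcal{E}_P(C_n)\ge2^{-m}\sum_\sigma\mathcal{E}_{P_\sigma}(C_n)
\ge\frac{2\delta mw}{8}\ge\frac{a\mu\rho^d}{8}\,q^{-\beta(1+\gamma)}.
\]
The theorem follows, since $q\le3\max(1,n\alpha^2)^{1/(2\beta+2d)}$.
\end{proof}

\end{document}
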